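\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\Oi}{\mathcal O}
\newcommand{\Ei}{\mathcal E}
\newcommand{\Ai}{\mathcal A}
\newcommand{\rh}{\varrho}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rng}{S_{[0,N]}}

\begin{document}

\title{A short proof of ball covering and boundary size\\ for the random walk surviving among Bernoulli obstacles}
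\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a simple random walk on $\Z^d$, $d\ge2$, be conditioned under the annealed law to avoid Bernoulli obstacles for $N$ steps. Ding, Fukushima, Sun and Xu proved that its range covers a ball of radius $\rh_N-\rh_N^{\eps}$, where $\rh_N\asymp N^{1/(d+2)}$ and $\eps<1$, and that the boundary of the range has at most $\rh_N^{d-1}(\log\rh_N)^a$ sites. We give a short proof of both theorems. Its main observation is that the removal of a single obstacle, together with the maximum principle, yields a Lipschitz bound on the principal eigenfunction. The confinement of the walk is obtained along the way instead of being assumed, and the bound on the boundary is improved to the optimal order $\rh_N^{d-1}$.
\end{abstract}

\noindent{\it MSC 2020.} Primary: 60K37; Secondary: 60K35.

\noindent{\it Keywords.} Bernoulli obstacles, random walk range, annealed law, principal eigenfunction, Faber--Krahn inequality.

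\tableofcontents

\section{Introduction}

Fix $d\ge2$ and $p\in(0,1)$. Each site of $\Z^d$ is declared \emph{open} with probability $p$ and carries an \emph{obstacle} otherwise, independently of the other sites. We write $\Oi$ for the set of obstacles, and $\P$, $\E$ for its law and expectation. Let $S=(S_n)_{n\ge0}$ be an independent discrete time simple random walk, with law $\bP_x$ when started at $x$, and put $\bP=\bP_0$. The walk dies at time $\tau_\Oi:=\min\{n\ge0\colon S_n\in\Oi\}$. Our subject is the range $\rng:=\{S_0,\dots,S_N\}$ under the annealed law
\begin{equation}
\mu_N:=\P\otimes\bP(\,\cdot\mid\tau_\Oi>N),\qquad\text{whose normalization is}\quad Z_N:=\P\otimes\bP(\tau_\Oi>N).
\end{equation}

We first recall what is known. Let $\bB(x;r)$ be the open Euclidean ball and $B(x;r):=\bB(x;r)\cap\Z^d$. Put $\nu:=\log(1/p)$, let $\omega$ be the volume of $\bB(0;1)$, and let $\kappa$ be the first Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in $\bB(0;1)$. Clearing a ball of radius $r$ and keeping the walk inside it has probability roughly $e^{-F(r)}$, where
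\begin{equation}\label{eq:F}
F(r):=\nu\omega r^d+N\kappa r^{-2}.
\end{equation}
The optimal radius is\footnote{This minimizer is the radius that the arguments of \cite{DFSX18} use; see Section~5 there. The closed formula in the introduction of its arXiv version is written with the ball of unit volume and omits a factor $\omega^{-1/d}$.}
\begin{equation}\label{eq:rho}
\rh_N:=\Big(\frac{2\kappa N}{d\nu\omega}\Big)^{1/(d+2)},
\end{equation}
and Donsker and Varadhan \cite{DV79} proved that $\log Z_N\sim-F(\rh_N)$. That the walk really stays in such a ball was shown by Sznitman \cite{S91} and Bolthausen \cite{B94} for $d=2$, and by Povel \cite{P99} for $d\ge3$. The papers \cite{S91,P99} treat Brownian motion; the lattice statement is formulated in \cite{DFSX18} as follows.

\begin{thmx}[Confinement]\label{th:A}
There are $\eps_1\in(0,1)$ and a site $x_N=x_N(\Oi)$ such that
\begin{equation}\label{eq:A}
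\lim_{N\to\infty}\mu_N\big(\rng\subset B(x_N;\rh_N+\rh_N^{\eps_1})\big)=1.
\end{equation}
\end{thmx}

Bolthausen also proved for $d=2$ that the range fills almost all of this ball, and he conjectured the same for $d\ge3$. The conjecture was settled by Ding, Fukushima, Sun and Xu \cite{DFSX18}, who take Theorem~\ref{th:A} as an input, and independently by Berestycki and Cerf \cite{BC18}. We give a new proof, which does not use Theorem~\ref{th:A}.

\begin{theorem}[Ball covering]\label{th:cover}
Let $d\ge2$ and $\eps:=1-\frac1{6d(d+2)}$. There are $c>0$ and a site $z_N=z_N(\Oi)$ such that for all large $N$,
\begin{equation}\label{eq:main}
\mu_N\big(B(z_N;\rh_N-\rh_N^\eps)\subset\rng\subset B(z_N;\rh_N+\rh_N^\eps)\big)\ge1-e^{-c(\log N)^2}.
\end{equation}
Moreover, for any $x_N$ and $\eps_1$ that satisfy \eqref{eq:A} and any $\eps_2\in(\eps\vee\eps_1,1)$,
\begin{equation}\label{eq:cover}
\lim_{N\to\infty}\mu_N\big(B(x_N;\rh_N-\rh_N^{\eps_2})\subset\rng\big)=1.
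\end{equation}
\end{theorem}

Statement \eqref{eq:cover} is the ball covering theorem of \cite{DFSX18}. The other main theorem of that paper concerns the external boundary, defined for $A\subset\Z^d$ as the set $\partial A$ of sites outside $A$ with a neighbor in $A$. It asserts that $|\partial\rng|\le\rh_N^{d-1}(\log\rh_N)^a$ with probability tending to one, for some $a>0$. Our argument gives this without the logarithm.

\begin{theorem}[Boundary size]\label{th:boundary}
Let $d\ge2$. There are $c,C>0$ such that for all large $N$,
\begin{equation}
\mu_N\big(c\rh_N^{d-1}\le|\partial\rng|\le C\rh_N^{d-1}\big)\ge1-e^{-c(\log N)^2}.
\end{equation}
\end{theorem}

\begin{remark}
The only deep result we quote is the quantitative Faber--Krahn inequality, stated as Theorem~\ref{th:FK} below. Some form of it is used in \cite{P99} and \cite{BC18}, and it enters \cite{DFSX18} through Theorem~\ref{th:A}. No result about the obstacle model is assumed.
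\end{remark}

The difficulty in Theorem~\ref{th:cover} is to exclude small sets of obstacles inside the ball, since they do not affect the leading order of $\log Z_N$. In \cite{DFSX18} this is done by a lemma on the density of obstacles, proved by modifying paths and environments together. The refined radius and the boundary estimate then require Harnack inequalities, a second path modification and a bootstrap. The later proof in \cite{DFSX19} quotes the density lemma. In \cite{BC18} the profile of the local time is determined first, and then the probability that many bridges miss a given set is estimated. All these arguments have to deal with holes of arbitrary size and shape. Here only one site is changed at a time, and paths are never modified.

Several of our ideas come from earlier work.
\begin{itemize}
\item The comparison of $Z_N$ with a moment of the principal eigenvalue is from \cite{P99,F08}, and our lower bound on $Z_N$ is that of \cite{B94}.
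\item Coarse graining followed by the Faber--Krahn inequality goes back to \cite{S91,P99}. Our version is closest to the one in \cite{DX18,DFSX19}, which uses level sets of the eigenfunction. Stability statements for the eigenfunction of the ball appear in \cite{B94,BC18}. The proof of confinement follows the plan of \cite{P99}.
\item The effect of removing obstacles on the eigenvalue is studied in \cite{DFSX21}, for all the obstacles of a ball at once and under the quenched law. The passage from an empty ball to a covered ball, by adding one obstacle, is the argument of \cite[Lemma~3.2]{DFSX18}.
\item The Lipschitz bound is a probabilistic counterpart of the Lipschitz regularity of minimizers in free boundary problems. See Alt and Caffarelli \cite{AC81}, and also \cite{BHP05} for eigenfunctions and \cite{AS19} for a lattice model.
\item Boundary sites are counted through the rate at which they kill the walk in \cite[Lemma~4.2]{DFSX18}. Bucur's perimeter bound \cite{Bu12} is a continuum relative of Theorem~\ref{th:boundary}.
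\end{itemize}
To our knowledge, the use of a Lipschitz bound in this problem and the supersolution argument of Section~\ref{S:boundary} are new.

From now on $\rh:=\rh_N$, so that $N\asymp\rh^{d+2}$, and $N$ is large. The positive constants $c,C$ depend only on $d$ and $p$ and may differ at each occurrence. An event is called \emph{negligible} if its $\mu_N$-probability is at most $e^{-c(\log N)^2}$. A union of $N^C$ events satisfying such a bound uniformly is again negligible.

\section{Proof Outline}\label{S:outline}

We state here the intermediate results and derive Theorem~\ref{th:cover} from them.

\subsection{Reduction to the Principal Eigenvalue}

Let $Qg(x):=\bE_x[g(S_1)]$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\Z^d)$, and set
\[
\Ei(g):=\langle g,(I-Q)g\rangle=\frac1{2d}\sum_{x\in\Z^d}\sum_{i=1}^d\big(g(x+e_i)-g(x)\big)^2 .
\]
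For finite $V\subset\Z^d$, let $\theta_V$ be the largest eigenvalue of $Q_V:=1_VQ1_V$, with $\theta_\emptyset:=0$. Then $\lambda_V:=1-\theta_V$ is the minimum of $\Ei(g)/\|g\|^2$ over $g$ supported in $V$. By the Perron--Frobenius theorem, $\theta_V$ is the operator norm of $Q_V$ and has a nonnegative unit eigenvector $\phi_V$. We fix one and extend it by zero. The following standard estimates are proved in Appendix~\ref{app:eigen}.

\begin{lemma}\label{lem:basic}
For every finite $V\subset\Z^d$, $x\in\Z^d$ and $n\ge0$,
\begin{align}
\bP_x(S_{[0,n]}\subset V)&\le|V|^{1/2}\theta_V^n,\label{eq:up}\\
\E\big[\theta_{V\setminus\Oi}^N\big]&\le|V|Z_N.\label{eq:down}
\end{align}
Furthermore,
\begin{equation}\label{eq:Z}
Z_N\ge\exp\{-F(\rh)-C\rh^{d-1}\}.
\end{equation}
\end{lemma}

Let $\Lambda:=[-N,N]^d\cap\Z^d$ and $D:=\Lambda\setminus\Oi$, so that $\tau_\Oi>N$ means $\rng\subset D$. We abbreviate $\theta_D,\lambda_D,\phi_D$ to $\theta,\lambda,\phi$. Lemma~\ref{lem:basic} allows us to replace $\bP(\tau_\Oi>N)$ by $\theta^N$ at a polynomial cost, in two ways. By \eqref{eq:up}, every function $X\ge0$ of the environment satisfies
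\begin{equation}\label{eq:T1}
\int X\,d\mu_N\le|\Lambda|^{1/2}Z_N^{-1}\,\E[\theta^NX].
\end{equation}
By \eqref{eq:down}, every event $E$ for the pair $(S,\Oi)$ and every $\delta>0$ satisfy
\begin{equation}\label{eq:T2}
\bP(E,\ \tau_\Oi>N)\le\delta\theta^N\ \text{ for all }\Oi\quad\Longrightarrow\quad\mu_N(E)\le|\Lambda|\delta.
\end{equation}

\subsection{Good Environments}

We use two length scales,
\begin{equation}\label{eq:scales}
\ell:=\lceil\rh^{1/(d+1)}\rceil\qquad\text{and}\qquad m:=\rh^{1-1/(5d)},
\end{equation}
for which $\ell\ll m\ll\rh^\eps\ll\rh$. Tile $\Z^d$ by the \emph{blocks} $\ell x+\{0,\dots,\ell-1\}^d$, $x\in\Z^d$. Let $U$ be the union of the blocks contained in $D$.

\begin{definition}\label{def:good}
The environment is \emph{good} if
\begin{align}
&Q\phi(x)\le N^{-1/2}\log N\quad\text{for all }x\in\Z^d\setminus D,\tag{G1}\label{G1}\\
&\nu|U|+N\lambda\le F(\rh)+\rh^{d-1/2}.\tag{G2}\label{G2}
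\end{align}
In any environment, a site $z\in\Z^d$ is a \emph{center} if $|U\setminus B(z;\rh)|\le m^d$.
\end{definition}

\begin{proposition}\label{prop:good}
The event that the environment is not good is negligible.
\end{proposition}

Condition \eqref{G1} holds because opening a site $x\notin D$ multiplies $\theta^N$ by at least $\exp\{N(Q\phi(x))^2/4\}$ and changes the probability of the environment only by a constant factor. Condition \eqref{G2} comes from counting the possible sets $U$. It implies
\begin{equation}\label{eq:apriori}
|U|\le C\rh^d\qquad\text{and}\qquad\lambda\le C\rh^{-2},
\end{equation}
which we will use without further comment in good environments.

\subsection{Proof Outline for the Ball Covering Theorem}

The next two propositions are deterministic.

\begin{proposition}\label{prop:center}
A good environment has a center and satisfies $\lambda\le\kappa\rh^{-2}(1+C\rh^{-1/4})$.
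\end{proposition}

\begin{proposition}\label{prop:vacant}
In a good environment, $B(z;\rh-\rh^\eps)\subset D$ for every center $z$.
\end{proposition}

Condition \eqref{G1} bounds the gradient of $\phi$ next to the obstacles, and the maximum principle carries this bound to the whole lattice. Thus $\phi$ is Lipschitz, with a constant that exceeds the one for the ball only by a factor of order $\log N$. One obstacle therefore makes $\phi$ small on a large region. On the other hand, the Faber--Krahn inequality shows that $\phi$ is close in $L^2$ to the eigenfunction of the ball. The two facts are incompatible if the obstacle is far from the surface of the ball.

In a good environment, let $z_N$ be the first center in a fixed enumeration of $\Z^d$. Otherwise let $z_N:=0$.

\begin{proposition}\label{prop:confine}
The event $\{\rng\not\subset B(z_N;\rh+\rh^\eps)\}$ is negligible.
\end{proposition}

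\begin{proof}[\bf Proof of Theorem~\ref{th:cover}]
For $x\in\Lambda$, let $E_x$ be the event that $\Oi$ is good and $x\in B(z_N;\rh-\rh^\eps)\setminus\rng$. On $E_x$ the site $x$ is open, by Proposition~\ref{prop:vacant}. The map $(S,\Oi)\mapsto(S,\Oi\cup\{x\})$ is therefore injective on $E_x$, preserves survival, and multiplies probabilities by $(1-p)/p$. It can only shrink $U$, so the old $z_N$ is still a center. The new environment has an obstacle in $B(z_N;\rh-\rh^\eps)$, so it is not good, by Proposition~\ref{prop:vacant} again. Hence
\[
\mu_N(E_x)\le\frac p{1-p}\,\mu_N(\Oi\text{ is not good}).
\]
In a good environment $B(z_N;\rh-\rh^\eps)\subset\Lambda$. Summing over $x\in\Lambda$ and using Propositions~\ref{prop:good} and~\ref{prop:confine}, we obtain \eqref{eq:main}.

On the events in \eqref{eq:A} and \eqref{eq:main}, we have $B(z_N;\rh-\rh^\eps)\subset B(x_N;\rh+\rh^{\eps_1})$. This forces $|z_N-x_N|\le\rh^\eps+\rh^{\eps_1}+2\sqrt d$. Thus $B(x_N;\rh-\rh^{\eps_2})\subset B(z_N;\rh-\rh^\eps)$ for large $N$, which gives \eqref{eq:cover}.
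\end{proof}

\subsection{Proof Outline for the Boundary Size Theorem}

Given the path, the sites of $\partial\rng$ carry obstacles independently with probability $1-p$. So it is enough to count the visited sites that are adjacent to an obstacle. The eigenfunction explains the answer. Since $\sum_{x\notin D}Q\phi(x)=\lambda\sum_x\phi(x)\approx\rh^{d/2-2}$, at most about $\rh^{d-1}$ sites next to obstacles have $\phi>N^{-1/2}$. The walk spends time about $N\phi(x)^2$ at $x$, which is at most $N^{1/2}\phi(x)$ at the remaining sites, and this again sums to about $\rh^{d-1}$. The proof replaces $\phi$ by a supersolution, which turns this heuristic into an exponential moment bound.

\medskip
\noindent{\bf Organization of the paper.} Propositions~\ref{prop:good}--\ref{prop:vacant} are proved in Section~\ref{S:cover}; they are all that the left inclusion in \eqref{eq:main} requires. Section~\ref{S:confine} proves Proposition~\ref{prop:confine}, and Section~\ref{S:boundary} proves Theorem~\ref{th:boundary}. Appendix~\ref{app:eigen} contains the proof of Lemma~\ref{lem:basic}.

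\section{Proof of the Ball Covering Theorem}\label{S:cover}

\subsection{Proof of Proposition~\ref{prop:good}}

We may assume $D\ne\emptyset$, since $\theta=0$ otherwise.

\medskip
\noindent\underline{Condition \eqref{G1}}: Let $x\notin D$ and $b:=Q\phi(x)\in[0,1]$. The function $g:=\phi+b1_{\{x\}}$ satisfies $\|g\|^2=1+b^2$ and $\langle g,Qg\rangle=\theta+2b^2$. Hence
\begin{equation}\label{eq:remove}
\theta_{D\cup\{x\}}\ge\frac{\theta+2b^2}{1+b^2}\ge\theta\Big(1+\frac{b^2}2\Big)\ge\theta e^{b^2/4}.
\end{equation}
Now fix any $x$ in $\bar\Lambda:=\Lambda\cup\partial\Lambda$. The set $D\cup\{x\}$ does not depend on the state of $x$, and it equals $(\Lambda\cup\{x\})\setminus\Oi$ when $x$ is open. By \eqref{eq:down},
\[
p\,\E\big[\theta_{D\cup\{x\}}^N\big]\le\E\big[\theta_{(\Lambda\cup\{x\})\setminus\Oi}^N\big]\le|\bar\Lambda|Z_N .
\]
Let $b_*:=\max_{x\notin D}Q\phi(x)$. As $Q\phi$ vanishes outside $\bar\Lambda$, \eqref{eq:remove} gives $\theta^Ne^{Nb_*^2/4}\le\sum_{x\in\bar\Lambda}\theta^N_{D\cup\{x\}}$. It follows from \eqref{eq:T1} that
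\[
\int e^{Nb_*^2/4}\,d\mu_N\le p^{-1}|\bar\Lambda|^{5/2}.
\]
By Markov's inequality, the event $\{b_*>N^{-1/2}\log N\}$ is negligible.

\medskip
\noindent\underline{Condition \eqref{G2}}: Put $\nu':=\nu-\ell^{-d}\log(2|\Lambda|)$. There are at most $|\Lambda|^k$ unions of $k$ blocks in $\Lambda$, and each is free of obstacles with probability $e^{-\nu k\ell^d}$. Thus $\E[e^{\nu'|U|}]\le\sum_{k\ge0}2^{-k}=2$. Since $\theta^N\le e^{-N\lambda}$, \eqref{eq:T1} and \eqref{eq:Z} give
\[
\int e^{\nu'|U|+N\lambda}\,d\mu_N\le\exp\{F(\rh)+C\rh^{d-1}\}.
\]
So $\nu'|U|+N\lambda\le F(\rh)+\frac12\rh^{d-1/2}$ outside a negligible event. This inequality implies $|U|\le C\rh^d$, and then
\[
(\nu-\nu')|U|\le C\rh^{d-d/(d+1)}\log N\le\tfrac12\rh^{d-1/2}
\]
because $d\ge2$. Adding the two bounds gives \eqref{G2}.\qed

\subsection{Lipschitz Continuity of the Eigenfunction}

For the rest of this section the environment is good.

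\begin{lemma}\label{lem:lip}
For all neighboring $x,y\in\Z^d$, we have $|\phi(x)-\phi(y)|\le C\rh^{-d/2-1}\log N$.
\end{lemma}

\begin{proof}
Fix a coordinate vector $e$, and put $w(x):=\phi(x+e)-\phi(x)$ and $t:=2dN^{-1/2}\log N$. By \eqref{G1}, $\phi\le t$ at every neighbor of a site outside $D$. So if $|w(x)|>t$, then both $x$ and $x+e$ are in $D$. In that case $Qw(x)=\theta w(x)$, and hence $Q|w|(x)\ge\theta|w(x)|$. It follows that $v:=|w|\vee t$ satisfies
\[
Qv\ge\theta v\quad\text{on all of }\Z^d,
\]
the inequality being trivial where $v=t$. We iterate it $n:=\lceil\rh^2\rceil$ times and apply the Cauchy--Schwarz inequality:
\[
|w(x)|\le\theta^{-n}Q^nv(x)\le\theta^{-n}\big(t+Q^n|w|(x)\big)\le\theta^{-n}\big(t+\bP(S_{2n}=0)^{1/2}\|w\|\big).
\]
Here $\theta^{-n}\le C$, $\bP(S_{2n}=0)\le Cn^{-d/2}$, and $\|w\|^2\le2d\,\Ei(\phi)=2d\lambda\le C\rh^{-2}$. Since $N^{-1/2}\asymp\rh^{-d/2-1}$, the lemma follows.
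\end{proof}

We also need to know that functions of low energy have little mass outside $U$:
\begin{equation}\label{eq:poincare}
\|g1_{U^c}\|^2\le C\rh\,\Ei(g)\qquad\text{for all $g$ supported in }D.
\end{equation}
Indeed, a block outside $U$ contains a zero of $g$. Any site $x$ of the block is joined to that zero by a simple path in the block with at most $d\ell$ edges. By the Cauchy--Schwarz inequality, $g(x)^2$ is at most $d\ell$ times the sum of the squared increments of $g$ over the edges of the block. Summing over $x$ and over the blocks gives \eqref{eq:poincare}, as $\ell^{d+1}\le C\rh$.

These two estimates let us turn $\phi$ into a test function on $\R^d$.

\begin{lemma}\label{lem:trunc}
Let $s\ge1$, and let $G\subset\R^d$ be a bounded open set such that every point of $\R^d\setminus G$ is within distance $s$ of $\Z^d\setminus D$. Then there is a nonnegative $f\in H^1_0(G)$ that vanishes on $\Z^d\setminus D$, is Lipschitz with constant $L:=C\rh^{-d/2-1}\log N$, and satisfies
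\begin{equation}\label{eq:trunc}
\frac1{2d}\int|\nabla f|^2\le\lambda,\qquad\|f\|_{L^2}\ge1-C\rh^{-1/2}-Cs\rh^{-1}\log N.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\phi$ to a function $\tilde\phi$ on $\R^d$ by multilinear interpolation in each unit cell. In a cell, $\partial_i\tilde\phi$ is a convex combination of the increments of $\phi$ along the $2^{d-1}$ edges parallel to $e_i$. So $\tilde\phi$ is $L$-Lipschitz by Lemma~\ref{lem:lip}. Each weight in the combination has integral $2^{1-d}$ over the cell, and each edge belongs to $2^{d-1}$ cells. Jensen's inequality therefore gives $\frac1{2d}\int|\nabla\tilde\phi|^2\le\Ei(\phi)=\lambda$.

Take $f:=(\tilde\phi-Ls)_+$. It vanishes within distance $s$ of $\Z^d\setminus D$, hence outside $G$, and only the last bound in \eqref{eq:trunc} remains to be checked. On the cell $x+[0,1]^d$ we have $f\ge(\phi(x)-L(s+\sqrt d))_+$. Thus
\[
\|f\|_{L^2}\ge\|\phi1_U\|-L(s+\sqrt d)|U|^{1/2}\ge1-\|\phi1_{U^c}\|-Cs\rh^{-1}\log N,
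\]
and $\|\phi1_{U^c}\|\le C\rh^{-1/2}$ by \eqref{eq:poincare}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:center}}

For an open set $G\subset\R^d$, let $\boldsymbol\lambda(G)$ be the first Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in $G$. We use the following inequality of Brasco, De Philippis and Velichkov \cite[Main Theorem with $q=2$]{BDV15}.

\begin{thmx}[Quantitative Faber--Krahn inequality]\label{th:FK}
There is $c_d>0$ such that every open $G\subset\R^d$ of volume $\omega r^d\in(0,\infty)$ satisfies
\[
\boldsymbol\lambda(G)\ge\kappa r^{-2}\big(1+c_d\Ai(G)^2\big),\qquad\text{where }\ \Ai(G):=\inf_{y\in\R^d}\frac{\vol(G\triangle\bB(y;r))}{\vol(G)}.
\]
\end{thmx}

Let $\bU$ be the interior of $U+[0,1]^d$, which has volume $|U|$. Every point outside $\bU$ is within distance $\sqrt d\,\ell$ of $\Z^d\setminus D$. We apply Lemma~\ref{lem:trunc} with $G=\bU$ and $s=\sqrt d\,\ell\le C\rh^{1/3}$. It shows that $\bU\ne\emptyset$ and $\boldsymbol\lambda(\bU)\le\lambda(1+C\rh^{-1/2})$. Write $|U|=\omega r^d$. By Theorem~\ref{th:FK} and \eqref{G2},
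\begin{equation}\label{eq:FKused}
F(r)+cNr^{-2}\Ai(\bU)^2\le\nu|U|+N\boldsymbol\lambda(\bU)\le F(\rh)+C\rh^{d-1/2}.
\end{equation}
We have $F'(\rh)=0$ and $F''\ge c\rh^{d-2}$ on $(0,\infty)$, as one sees from the first term of \eqref{eq:F} on $[\rh,\infty)$ and from the second on $(0,\rh]$. Hence $F(r)\ge F(\rh)+c\rh^{d-2}(r-\rh)^2$, and \eqref{eq:FKused} yields
\[
|r-\rh|\le C\rh^{3/4},\qquad\Ai(\bU)\le C\rh^{-1/4}.
\]
So $\vol(\bU\setminus\bB(y;\rh-2\sqrt d))\le C\rh^{d-1/4}$ for some $y\in\R^d$. A lattice point $z$ nearest to $y$ then satisfies $|U\setminus B(z;\rh)|\le C\rh^{d-1/4}\le m^d$, that is, $z$ is a center. Finally, \eqref{G2} gives
\[
N\lambda\le F(\rh)-\nu\omega r^d+\rh^{d-1/2}\le N\kappa\rh^{-2}+C\rh^{d-1/4},
\]
which is the asserted bound on $\lambda$.\qed

\subsection{Proof of Proposition~\ref{prop:vacant}}

Let $z$ be a center and $\bB:=\bB(z;\rh)$. Let $\varphi$ be the positive, $L^2$-normalized first Dirichlet eigenfunction of $\bB$. We use two classical facts. The second eigenvalue of $-\frac1{2d}\Delta$ in $\bB$ is $\kappa'\rh^{-2}$, where $\kappa'>\kappa$ depends only on $d$. Also, by the formula for $\varphi$ in terms of a Bessel function, or by Hopf's lemma and scaling,
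\begin{equation}\label{eq:hopf}
\varphi(y)\ge c\rh^{-d/2-1}(\rh-|y-z|)\qquad\text{for }y\in\bB.
\end{equation}

Any point outside $\bB$ lies on the boundary of a ball of radius $Cm$ that is disjoint from $\bB$ and contains more than $m^d$ lattice points. Since $z$ is a center, one of these lattice points is not in $U$, and hence is within distance $\sqrt d\,\ell$ of $\Z^d\setminus D$. So Lemma~\ref{lem:trunc} applies with $G=\bB$ and $s=Cm$. Put $\gamma:=m\rh^{-1}\log N=\rh^{-1/(5d)}\log N$. By Proposition~\ref{prop:center}, the resulting $f\in H_0^1(\bB)$ satisfies
\[
\frac{\rh^2}{2d}\int|\nabla f|^2\le\kappa(1+C\gamma),\qquad\|f\|_{L^2}^2\ge1-C\gamma.
\]
Write $f=a\varphi+f^\perp$, with $a=\int f\varphi\ge0$ and $f^\perp$ orthogonal to $\varphi$. The eigenfunction expansion gives
\[
\frac{\rh^2}{2d}\int|\nabla f|^2\ge\kappa\|f\|_{L^2}^2+(\kappa'-\kappa)\|f^\perp\|_{L^2}^2 .
\]
Consequently
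\begin{equation}\label{eq:L2}
\|f^\perp\|_{L^2}^2\le C\rh^{-1/(5d)}\log N\qquad\text{and}\qquad a\ge1/2 .
\end{equation}

Suppose that some $x\in B(z;\rh-\rh^\eps)$ is not in $D$. Then $f(x)=0$. On the ball of radius $\rh^\eps(\log N)^{-2}$ around $x$, the Lipschitz bound and \eqref{eq:hopf} give
\[
f\le C\rh^{-d/2-1+\eps}/\log N\qquad\text{and}\qquad a\varphi\ge c\rh^{-d/2-1+\eps}.
\]
Integrating $(f-a\varphi)^2$ over this ball, we find
\[
\|f^\perp\|_{L^2}^2\ge c\rh^{-(d+2)(1-\eps)}(\log N)^{-2d}=c\rh^{-1/(6d)}(\log N)^{-2d},
\]
which contradicts \eqref{eq:L2} for large $N$.\qed

\section{Proof of the Confinement}\label{S:confine}

In this section we prove Proposition~\ref{prop:confine}. Fix a good environment and put $B:=B(z_N;\rh)$. We first show that the walk is killed quickly outside $B$.

\begin{lemma}\label{lem:outside}
We have $\lambda_{D\setminus B}\ge cm^{-2}$.
\end{lemma}

\begin{proof}
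Let $g$ be supported in $D\setminus B$, and let $J:=\{1,\dots,\lceil2m\rceil\}^d$. Since $|U\setminus B|\le m^d\le|J|/2$, for every $x$ at least half of the $y\in J$ have $x+y\notin U\setminus B$. For these $y$ we have $g(x+y)=(g1_{U^c})(x+y)$. Hence
\[
g(x)^2\le\frac4{|J|}\sum_{y\in J}\Big[\big(g(x+y)-g(x)\big)^2+(g1_{U^c})(x+y)^2\Big].
\]
By the triangle inequality, $\|g(\cdot+y)-g\|^2\le Cm^2\Ei(g)$ for $y\in J$. Summing over $x$ and using \eqref{eq:poincare}, we get $\|g\|^2\le C(m^2+\rh)\Ei(g)\le Cm^2\Ei(g)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:confine}]
Let $s:=\rh^\eps$ and $n:=\lceil ms\rceil\le\rh^2$. Call a piece $S_{[j,j+n]}$ of the path \emph{stray} if it is contained in $D\setminus B$ or has diameter at least $s$. Suppose the walk survives and visits a site outside $B(z_N;\rh+s)$ at some time in $[0,N]$. Then any piece with $0\le j\le N-n$ whose time interval contains this time is stray.

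By \eqref{eq:up}, Lemma~\ref{lem:outside}, and the maximal form of the Azuma--Hoeffding inequality applied to each coordinate,
\[
\sup_x\bP_x(S_{[0,n]}\text{ is stray})\le|\Lambda|^{1/2}e^{-cn/m^2}+2d\,e^{-cs^2/n}\le C|\Lambda|^{1/2}e^{-cs/m}.
\]
We apply the Markov property at times $j$ and $j+n$, and bound the first and last parts of the path by \eqref{eq:up}. After summing over $j$,
\[
\bP\big(\rng\not\subset B(z_N;\rh+s),\ \tau_\Oi>N\big)\le CN|\Lambda|^{3/2}e^{-cs/m}\,\theta^{N-n}.
\]
Here $\theta^{-n}\le C$, and $s/m$ is a positive power of $\rh$. The claim follows from \eqref{eq:T2} and Proposition~\ref{prop:good}.
\end{proof}

\section{Proof of the Boundary Size Theorem}\label{S:boundary}

Since $S_0=0$, Proposition~\ref{prop:confine} shows that outside a negligible event the walk stays in
\[
V:=B(0;3\rh)\setminus\Oi\subset D .
\]
Let $A$ be the set of sites of $V$ with a neighbor outside $V$.

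\begin{lemma}\label{lem:visits}
There is $K=K(d,p)$ such that in every good environment,
\[
\bP\big(|\rng\cap A|>K\rh^{d-1},\ \rng\subset V\big)\le e^{-\rh^{d-1}}\theta^N.
\]
\end{lemma}

\begin{proof}
We may assume $0\in V$. All functions in this proof are defined on $V$. Put
\[
\beta:=\theta+\rh^{-3},\qquad g:=(\beta-Q_V)^{-1}1=\sum_{n\ge0}\beta^{-n-1}Q_V^n1,\qquad h:=1+\lambda g .
\]
The series converges because $\theta_V\le\theta$. It shows that $g\ge0$ and $\langle1,g\rangle\le\rh^3|V|\le C\rh^{d+3}$. Let $k:=1-Q_V1$ be the probability of leaving $V$ in one step. Then $k\ge0$, and $k\ge1/(2d)$ on $A$. From $Q_Vg=\beta g-1$ and $1-\lambda=\theta\le\beta$, we get
\begin{equation}\label{eq:super}
Q_Vh=1-k+\lambda(\beta g-1)\le\beta h-k .
\end{equation}
We split $A$ into $A_1:=A\cap\{h>2\}$ and $A_2:=A\cap\{h\le2\}$.

The set $A_1$ is small. By the symmetry of $Q_V$ and the bound $1-\beta\le\lambda$,
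\[
\langle k,g\rangle=\langle1,(I-Q_V)g\rangle=|V|+(1-\beta)\langle1,g\rangle\le C\rh^{d+1}.
\]
Since $2d\,k\,\lambda g\ge1$ on $A_1$, this gives $|A_1|\le2d\lambda\langle k,g\rangle\le C\rh^{d-1}$.

The set $A_2$ is seldom visited. On $A_2$ we have $\beta h\le4$, and so $k\ge\beta h/(8d)$. Thus \eqref{eq:super} implies
\[
\exp\{1_{A_2}/(8d)\}\,Q_Vh\le\beta h\quad\text{on }V.
\]
Let $T$ be the number of times $n<N$ with $S_n\in A_2$. Iterating the last inequality $N$ times, and using $1\le h\le C\rh^{d+1}$ and $N\rh^{-3}\le C\rh^{d-1}$, we obtain
\[
\bE\big[e^{T/(8d)}1_{\{\rng\subset V\}}\big]\le\beta^Nh(0)\le e^{C\rh^{d-1}}\theta^N .
\]
As $|\rng\cap A|\le|A_1|+T+1$, the lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:boundary}]
When $\rng\subset V$, every obstacle in $\partial\rng$ is a neighbor of a site in $\rng\cap A$. Put $M:=2dK\rh^{d-1}$. By Lemma~\ref{lem:visits}, \eqref{eq:T2}, and Propositions~\ref{prop:good} and~\ref{prop:confine}, the event $\{|\Oi\cap\partial\rng|>M\}$ is negligible.

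Under $\mu_N$ and given the path, $|\Oi\cap\partial\rng|$ is binomial with parameters $|\partial\rng|$ and $1-p$. If its mean exceeds $2M$, then it exceeds $M$ with probability at least $1/2$, by Chebyshev's inequality. Therefore
\[
\mu_N\Big(|\partial\rng|>\frac{2M}{1-p}\Big)\le2\mu_N\big(|\Oi\cap\partial\rng|>M\big),
\]
which proves the upper bound.

For the lower bound, note that on the event in \eqref{eq:main} at least $c\rh^{d-1}$ lattice lines parallel to $e_1$ meet $\rng$. Each of them contains a site of $\partial\rng$.
\end{proof}

\appendix
\section{Estimates for the Principal Eigenvalue}\label{app:eigen}

\begin{proof}[\bf Proof of Lemma~\ref{lem:basic}]
The probability in \eqref{eq:up} equals $Q_V^n1_V(x)$, which is at most $\|Q_V^n1_V\|\le\theta_V^n|V|^{1/2}$.

For \eqref{eq:down}, let $W:=V\setminus\Oi$. Since $0\le\phi_W\le1_W$,
\[
\theta_W^N=\langle\phi_W,Q_W^N\phi_W\rangle\le\langle1_W,Q_W^N1_W\rangle\le\sum_{x\in V}\bP_x(\tau_\Oi>N).
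\]
By translation invariance, each term on the right has expectation $Z_N$.

For \eqref{eq:Z}, let $\varphi$ be the $L^2$-normalized first eigenfunction of $\bB(0;\rh)$, extended by zero, and let $V:=B(0;\rh+\sqrt d)$. For $u\in[0,1)^d$, the lattice function $g_u(x):=\varphi(x+u)$ is supported in $V$, so $\lambda_V\|g_u\|^2\le\Ei(g_u)$. Integration over $u$ gives
\[
\lambda_V\le\frac1{2d}\sum_{i=1}^d\|\varphi(\cdot+e_i)-\varphi\|_{L^2}^2\le\frac1{2d}\int|\nabla\varphi|^2=\kappa\rh^{-2}.
\]
We restrict the expectation in \eqref{eq:down} to the event $\{V\cap\Oi=\emptyset\}$ and get
\[
Z_N\ge|V|^{-1}p^{|V|}(1-\kappa\rh^{-2})^N.
\]
This implies \eqref{eq:Z}, because $|V|\le\omega\rh^d+C\rh^{d-1}$ and $N\rh^{-4}\le C\rh^{d-2}$.
\end{proof}

\section{Index of Notation}

\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\nu,\omega,\kappa,F$ & \eqref{eq:F} & $\Lambda,D,\theta,\lambda,\phi$ & after Lemma~\ref{lem:basic}\\
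$\rh=\rh_N$ & \eqref{eq:rho} & $\ell,m,U$ & \eqref{eq:scales} and below\\
$\eps$ & Theorem~\ref{th:cover} & good, center & Definition~\ref{def:good}\\
$Q,Q_V,\Ei,\theta_V,\lambda_V$ & before Lemma~\ref{lem:basic} & $z_N$ & before Proposition~\ref{prop:confine}
\end{tabular}
\end{center}

\end{document}
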